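\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pdt}{\partial_t}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\El}{\mathcal{E}_{\mathrm{low}}}
\newcommand{\Eh}{\mathcal{E}_{\mathrm{high}}}
\newcommand{\Fh}{\mathcal{F}_{\mathrm{high}}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{high}}}

\title[Stability of oblate micropolar fluids]{Oblate micropolar fluids under a
constant microtorque: a short proof of asymptotic stability}
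\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remond-Tiedrez and Tice proved that a viscous incompressible micropolar fluid on
the three-torus, driven by a constant microtorque, has an asymptotically stable
equilibrium if its microstructure is inertially oblate. We give a short,
self-contained proof of their theorem.

We replace the microinertia tensor by two coordinates for its axis of symmetry.
A single time-weighted Lyapunov functional, which contains only spatial
derivatives, then gives global existence and decay together. The conclusion is
somewhat stronger than the original one. In particular, the highest norm of the
microinertia, which was previously allowed to grow, stays bounded.
\end{abstract}

\maketitle
{\small\tableofcontents}

%--------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------

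\subsection{Brief description of the model}

In Eringen's theory of micropolar fluids \cite{Er}, each fluid particle carries
a small rigid body. The unknowns are the velocity $u$ and pressure $p$ of the
fluid, together with the angular velocity $\omega\in\R^3$ and the symmetric
microinertia tensor $J\in\R^{3\times3}$ of these bodies. On $\T^3=\R^3/\Z^3$,
with a constant microtorque $\tau e_3$, they satisfy
\begin{equation}\label{eq:full}
\left\{
\begin{aligned}
&\pdt u+u\cdot\nabla u=(\mu+\kappa/2)\Delta u+\kappa\nabla\times\omega-\nabla p,
 \qquad \nabla\cdot u=0,\\
&J(\pdt\omega+u\cdot\nabla\omega)+\omega\times J\omega
 =\kappa\nabla\times u-2\kappa\omega
 +(\tilde\alpha-\tilde\gamma)\nabla(\nabla\cdot\omega)
 +\tilde\gamma\Delta\omega+\tau e_3,\\
&\pdt J+u\cdot\nabla J=[\Omega,J].
\end{aligned}
\right.
\end{equation}
Here $\Omega v=\omega\times v$ and $[\Omega,J]=\Omega J-J\Omega$. The constants
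$\mu,\kappa,\tilde\alpha,\tilde\gamma$ are viscosities, and $p$ is normalized to
have mean zero.

\medskip\noindent\textbf{The equilibrium and its stability.}
Suppose that $J$ has spectrum $\{\lambda,\lambda,\nu\}$ at every point, and put
$\ttau=\tau/(2\kappa)$. Then \eqref{eq:full} has the stationary solution
\[
u_{eq}=0,\qquad p_{eq}=0,\qquad \omega_{eq}=\ttau e_3,\qquad
J_{eq}=\operatorname{diag}(\lambda,\lambda,\nu).
\]
Remond-Tiedrez and Tice showed that it is unstable in the inertially oblong case
$\lambda>\nu$ \cite{RTu}, and asymptotically stable in the inertially oblate
case $\nu>\lambda$ \cite{RT}. This paper gives a new proof of the second result.
We write
\[
\theta=\omega-\omega_{eq},\qquad K=J-J_{eq},\qquad a=(K_{13},K_{23}),\qquad
\delta=\nu-\lambda .
\]

\subsection{Summary of techniques and difficulties}

There are two obstacles. The natural energy contains only the entries $a$ of
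$K$, and the dissipation controls $a$ with one derivative fewer than the energy
does. In \cite{RT} they are overcome by two tiers of space-time energy
estimates, coupled to transport estimates for $K$. A local theory in a different
energy and a continuation argument complete that proof.

Our proof has three steps.
\begin{enumerate}
\item The matrices with spectrum $\{\lambda,\lambda,\nu\}$ form a surface, and
we take a coordinate $b\in\R^2$ on it as the unknown. The energy then contains
every unknown.
\item A cross term gives one differential inequality, of the same form at every
order of spatial differentiation. With suitable weights in time, the sum of
these inequalities telescopes. This works directly for Galerkin approximations,
so no local theory is needed.
\item Once the solution is constructed, its time derivatives are read off from
the equations.
\end{enumerate}

We state the result with the functionals of \cite{RT}. Let $\|\cdot\|_k$ be the
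norm of $H^k(\T^3)$, fix an integer $M$, and set
\begin{align*}
\El&=\|(u,\theta,a)\|_2^2+\|\pdt(u,\theta)\|_0^2+\|\pdt a\|_1^2+\|\pdt^2a\|_0^2,\\
\Eh&=\sum_{j=0}^M\|\pdt^j(u,\theta,a)\|_{2M-2j}^2
 +\|(K,\pdt K,\pdt^2K)\|_{2M-3}^2+\sum_{j=3}^M\|\pdt^jK\|_{2M-2j+2}^2,\\
\Dh&=\sum_{j=0}^M\|\pdt^j(u,\theta)\|_{2M-2j+1}^2
 +\sum_{j=0}^3\|\pdt^ja\|_{2M-j-1}^2+\sum_{j=4}^M\|\pdt^ja\|_{2M-2j+3}^2,\\
\Fh&=\|K\|_{2M+1}^2+\|\pdt K\|_{2M}^2+\|\pdt^2K\|_{2M-2}^2 .
\end{align*}

\subsection{Statement of the main result}

The following hypotheses are in force throughout.

\begin{definition}[Global assumptions]\label{def:assumptions}
The constants $\mu,\kappa,\tilde\alpha,\tilde\gamma,\tau$ are positive, and
$\nu>\lambda>0$. The initial velocity $u_0$ is divergence-free with mean zero.
For every $x\in\T^3$ the matrix $J_0(x)$ is symmetric with spectrum
$\{\lambda,\lambda,\nu\}$.
\end{definition}

\begin{thm}[Nonlinear asymptotic stability and decay]\label{thm:main}
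Let $M\geq3$ be an integer. There are $\eta,C>0$ with the following property. If
the initial data satisfy Definition~\ref{def:assumptions} and
\[
\cI_0:=\|(u_0,\omega_0-\omega_{eq})\|_{2M}^2+\|J_0-J_{eq}\|_{2M+1}^2<\eta,
\]
then \eqref{eq:full} has a unique solution
$(u,p,\omega,J)\in C^2([0,\infty)\times\T^3)$ with these data, and
\begin{equation}\label{eq:main}
\sup_{t\geq0}\Big((1+t)^{2M-1}\El(t)+(1+t)\Eh(t)+\Fh(t)\Big)
+\int_0^\infty\Dh(t)\,dt\leq C\cI_0 .
\end{equation}
\end{thm}

The main theorem of \cite[\S1.3]{RT} assumes $M\geq4$ and has the weights
$(1+t)^{2M-2}$, $1$ and $(1+t)^{-1}$ on $\El$, $\Eh$ and $\Fh$. Its restatement
in \cite[\S7]{RT} displays $(1+t)^{2M-1}$ as the first weight.
Theorem~\ref{thm:main} contains both versions. Our functionals are those defined
in \cite[\S3]{RT} and used in the proofs there. The introduction of that paper
prints the last index of $\Fh$ as $2M-1$; Remark~\ref{rem:index} shows that this
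is a misprint.

The proof also gives rates for the intermediate norms.

\begin{cor}[Decay rates]\label{cor:rates}
For integers $j\geq0$ and $r$ with $\max(1,2j)\leq r\leq2M$, the solution of
Theorem~\ref{thm:main} satisfies
\[
\|\pdt^j(u,\theta,K)(t)\|_{r-2j}^2+\|\pdt K(t)\|_r^2
\leq C\cI_0(1+t)^{-(2M+1-r)} .
\]
\end{cor}

\subsection{Previous work}

Most of the mathematical literature on micropolar fluids takes $J$ to be a
multiple of the identity. See the book \cite{Lu}, and \cite{ST} for stability
on the torus. We know of no proof of the anisotropic stability theorem other
than that of \cite{RT}, which adapts the two-tier method of Guo and Tice
\cite{GT}.

We use no result of \cite{RT} or \cite{RTu}, but several ideas come from them.
These are the quadratic energy and its cancellation, the coercivity of the
viscous terms, the use of the angular momentum equation to control $a$, the
bounding of parabolic norms by spatial ones, and the uniqueness argument. The
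formula $J=\lambda I+\delta\,n\otimes n$ also appears in \cite[\S7]{RT}, where
it serves to deduce the decay of $K$ from that of $a$ after the main theorem has
been proved. Here it is the starting point. The description of a uniaxial
microinertia by a director $n$ is standard for liquid crystals; see Gay-Balmaz,
Ratiu and Tronci \cite{GRT}.

The analytic tools are classical. Cross terms that recover missing dissipation
go back to Matsumura and Nishida \cite{MN} and Shizuta and Kawashima \cite{SK};
see also \cite{BZ,Da}. Time-weighted energies for systems whose dissipation
loses regularity were used by Hosono and Kawashima \cite{HK}. Our contribution
is to show that, in the right variables, these tools prove the whole theorem.

%--------------------------------------------------------------------
\section{Strategy and difficulties}
%--------------------------------------------------------------------

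This section introduces the system that we solve, explains the form of its
energy estimate, and sets up its approximation.

\subsection{Perturbative formulation}

For $v\in\R^3$ let $\bar v=(v_1,v_2)$, and for $w\in\R^2$ let
$w^\perp=(-w_2,w_1)$. We look for the microinertia in the form
\begin{equation}\label{eq:chart}
J=\cJ(b):=\lambda I+\delta\,\frac{m\otimes m}{|m|^2},\qquad m=(b_1,b_2,1),
\qquad b\in\R^2 .
\end{equation}
Note that $\cJ(0)=J_{eq}$. Write
\[
U=(u,\theta),\qquad X=(u,\theta,b),\qquad \ell=(\ttau b-\bar\theta)^\perp,
\]
and collect the viscous terms in the operator $L=(L_1,L_2)$, where
\[
L_1U=(\mu+\kappa/2)\Delta u+\kappa\nabla\times\theta,\qquad
L_2U=\kappa\nabla\times u-2\kappa\theta
 +(\tilde\alpha-\tilde\gamma)\nabla(\nabla\cdot\theta)+\tilde\gamma\Delta\theta .
\]
The system to be solved, for $u$ divergence-free with mean zero, is
\begin{equation}\label{eq:red}
\left\{
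\begin{aligned}
\pdt u&=L_1U+f_1,\\
J_{eq}\pdt\theta&=L_2U-\delta\ttau\,(\ell,0)+f_2,\\
\pdt b&=\ell+f_3 .
\end{aligned}
\right.
\end{equation}
With $\mathbb P$ the Leray projection and $\omega=\ttau e_3+\theta$, the
nonlinearities are
\begin{align*}
f_1&=-\mathbb P(u\cdot\nabla u),\\
f_2&=-J_{eq}(u\cdot\nabla\theta)+\big(J_{eq}\cJ(b)^{-1}-I\big)L_2U+Q(\theta,b),\\
f_3&=-u\cdot\nabla b+\theta_3b^\perp-(\bar\theta^\perp\cdot b)\,b,
\end{align*}
where
\[
Q(\theta,b)=\delta\ttau\,(\ell,0)-J_{eq}\cJ(b)^{-1}\big(\omega\times\cJ(b)\omega\big).
\]
By Lemma~\ref{lem:chart}, $Q$ is real-analytic and vanishes to second order at
the origin.

Every classical solution of \eqref{eq:red} gives a solution of \eqref{eq:full},
with
\begin{equation}\label{eq:back}
\omega=\ttau e_3+\theta,\qquad J=\cJ(b),\qquad
p=-\Delta^{-1}\nabla\cdot\nabla\cdot(u\otimes u).
\end{equation}
Indeed, $f_1=-u\cdot\nabla u-\nabla p$, so the first equations agree. The second
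equation of \eqref{eq:red} is the equation for $\omega$ multiplied by
$J_{eq}J^{-1}$. The third implies the equation for $J$, by
Lemma~\ref{lem:chart}(3).

\subsection{The loss of one derivative}

The $H^k$ energy estimate for \eqref{eq:red}, with a cross term added, has the
dissipation
\begin{equation}\label{eq:D}
D_k=\|U\|_{k+1}^2+\|b\|_{k-1}^2 .
\end{equation}
For small solutions this absorbs $f_1$ and $f_2$, including the term of second
order. It does not absorb $f_3$, which leaves an error $\|X\|_3\|X\|_k^2$. We
therefore need $\|X\|_3$ to be integrable in time. Since $D_k$ controls the
energy of order $k-1$, each derivative given up gains a factor $(1+t)^{-1}$ in
the energy. For data in $H^s$ this gives $\|X\|_3\lesssim(1+t)^{-(s-3)/2}$,
which is integrable when $s\geq6$.

\subsection{The Galerkin scheme}\label{sec:galerkin}

Let $P_N$ be the projection onto the Fourier modes $|\xi|\leq N$. Let $V_N$ be
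the finite-dimensional space of real fields $X=P_NX$ whose component $u$ is
divergence-free with mean zero. Replacing each $f_i$ in \eqref{eq:red} by
$P_Nf_i$ gives a smooth autonomous ODE on $V_N$, because $L_1U$ and $f_1$ are
divergence-free with mean zero. We call its solutions \emph{approximate
solutions}.

The projection $P_N$ is orthogonal in every $H^k$. In the energy estimates
$P_Nf_i$ is always paired with a function in the range of $P_N$, so the
projection drops out. No constant below depends on $N$.

%--------------------------------------------------------------------
\section{Notation}
%--------------------------------------------------------------------

All indices of norms are nonnegative integers. We write $A\lesssim B$ if
$A\leq CB$, where $C$ depends only on the physical constants and the indices,
and $A\asymp B$ if also $B\lesssim A$. The inner product of $H^k$ is
\[
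(f,g)_k=\sum_{|\alpha|\leq k}\int_{\T^3}\partial^\alpha f\cdot\partial^\alpha g,
\]
where $\alpha$ is a spatial multi-index. For $k\geq1$, integration by parts
gives $|(f,g)_k|\lesssim\|f\|_{k-1}\|g\|_{k+1}$.

At a fixed time we define the parabolic norms
\[
\|f\|_{r,j}=\sum_{0\leq i\leq\min(j,\,r/2)}\|\pdt^if\|_{r-2i}.
\]
They are nondecreasing in $r$ and $j$, and they equal $\|f\|_r$ if $j=0$ or
$r\leq1$. Moreover, $\|\nabla f\|_{r,j}\lesssim\|f\|_{r+1,j}$ and
\begin{equation}\label{eq:shift}
\|f\|_{r,j+1}=\|f\|_r+\|\pdt f\|_{r-2,j}\qquad(r\geq2).
\end{equation}
Only the case $j=0$ is used before Lemma~\ref{lem:time}.

%--------------------------------------------------------------------
\section{A priori estimates}
%--------------------------------------------------------------------

We estimate the nonlinearities in Section~\ref{sec:nonlin} and derive the energy
inequality in Section~\ref{sec:ED}. Section~\ref{sec:close} closes the estimates
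for data in $H^s$, and Section~\ref{sec:synth} makes use of the extra derivative
of $b(0)$.

\subsection{Estimates of the nonlinearities}\label{sec:nonlin}

Two lemmas cover all the nonlinear terms. The first follows from their algebraic
form.

\begin{lemma}[Size of the nonlinearities]\label{lem:f}
Let $s\geq3$. There is $\rho_0\in(0,1]$ such that, if $\|X\|_{s,j}\leq\rho_0$
and $r\leq s-1$, then
\[
\|(f_1,f_2)\|_{r,j}\lesssim\|X\|_{s,j}\big(\|U\|_{r+2,j}+\|b\|_{r,j}\big)
\qquad\text{and}\qquad
\|f_3\|_{r,j}\lesssim\|U\|_{r,j}.
\]
\end{lemma}

\begin{proof}
Each component of $u\cdot\nabla u$ and of $f_2$ is a finite sum of products
$G(X)Y$, where $G$ is analytic near $0$, $G(0)=0$, and $Y$ is a component of
$X$, $\nabla U$ or $\nabla^2U$. By Lemma~\ref{lem:algebra},
\[
\|G(X)Y\|_{r,j}\lesssim\|G(X)\|_{s,j}\|Y\|_{r,j}\lesssim\|X\|_{s,j}\|Y\|_{r,j}.
\]
Since $\mathbb P$ is bounded on every $H^k$, the first estimate follows.

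Each term of $f_3$ is a component of $U$ times a component of $\nabla b$, $b$ or
$b\otimes b$. The latter factors are bounded in the norm $\|\cdot\|_{s-1,j}$, so
Lemma~\ref{lem:algebra}(1) gives the second estimate.
\end{proof}

The second lemma is the usual estimate for a transport equation.

\begin{lemma}[The transport term]\label{lem:transport}
If $k\geq1$, $X\in V_N$ and $\|X\|_3\leq1$, then
$|(f_3,b)_k|\lesssim\|X\|_3\|X\|_k^2$.
\end{lemma}

\begin{proof}
Let $|\alpha|\leq k$. Since $\nabla\cdot u=0$, we have
$\int(u\cdot\nabla\partial^\alpha b)\cdot\partial^\alpha b=0$. The other terms
of $\partial^\alpha(u\cdot\nabla b)$ are products of components of
$\partial^\beta\nabla u$ and $\partial^\gamma\nabla b$ with
$|\beta|+|\gamma|\leq k-1$. By Lemma~\ref{lem:product}(2), their $L^2$ norms are
at most $C\|X\|_3\|X\|_k$. The same lemma bounds the $H^k$ norms of
$\theta_3b^\perp$ and $(\bar\theta^\perp\cdot b)b$ by
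$C(\|X\|_2+\|X\|_2^2)\|X\|_k$.
\end{proof}

\subsection{Energy-dissipation structure}\label{sec:ED}

We start with the viscous terms. If $\nabla\cdot u=0$, then integration by parts
and the identity
$\|\nabla v\|_0^2=\|\nabla\cdot v\|_0^2+\|\nabla\times v\|_0^2$ give
\begin{equation}\label{eq:visc}
-(LU,U)_0=\mu\|\nabla u\|_0^2+2\kappa\big\|\tfrac12\nabla\times u-\theta\big\|_0^2
+\tilde\alpha\|\nabla\cdot\theta\|_0^2+\tilde\gamma\|\nabla\times\theta\|_0^2 .
\end{equation}
The right side controls $\nabla u$, $\theta$ and $\nabla\theta$ in $L^2$. If $u$
has mean zero, it also controls $u$. Applying this to $\partial^\alpha U$, we
find $c_0>0$ such that
\begin{equation}\label{eq:coercive}
-(LU,U)_k\geq c_0\|U\|_{k+1}^2 .
\end{equation}

For $k\geq1$ and $\varepsilon>0$, define
\[
E_k^0=\tfrac12\Big(\|u\|_k^2+(J_{eq}\theta,\theta)_k+\delta\ttau^2\|b\|_k^2\Big),
\qquad
E_k=E_k^0+\varepsilon\lambda\,(\bar\theta,b^\perp)_{k-1}.
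\]
Oblateness enters here: $E_k^0\asymp\|X\|_k^2$ because $\delta>0$. Recall that
$D_k$ is given by \eqref{eq:D}.

\begin{prop}[The energy inequality]\label{prop:energy}
Let $s\geq3$. There are $\varepsilon,\rho,c,C>0$ such that the following holds
for $1\leq k\leq s$. We have $E_k\asymp\|X\|_k^2$, and every approximate
solution satisfies
\begin{equation}\label{eq:energy}
\frac{d}{dt}E_k+cD_k\leq C\|X\|_3E_k
\end{equation}
at each time at which $\|X\|_s\leq\rho$.
\end{prop}

\begin{proof}
Let $\|X\|_s\leq\rho\leq\rho_0$. Lemma~\ref{lem:f} gives
\begin{equation}\label{eq:fk}
\|(f_1,f_2)\|_{k-1}\lesssim\rho D_k^{1/2},\qquad
\|f_3\|_{k-1}\lesssim\|U\|_{k-1},
\end{equation}
with constants independent of $\rho$. From the equations,
\[
\frac{d}{dt}E_k^0=(LU,U)_k+\delta\ttau\,(\ell,\ttau b-\bar\theta)_k
+(f_1,u)_k+(f_2,\theta)_k+\delta\ttau^2(f_3,b)_k .
\]
The second term is zero, because $\ell=(\ttau b-\bar\theta)^\perp$. By
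\eqref{eq:coercive}, \eqref{eq:fk} and Lemma~\ref{lem:transport},
\begin{equation}\label{eq:E0}
\frac{d}{dt}E_k^0\leq-c_0\|U\|_{k+1}^2+C\rho D_k+C\|X\|_3\|X\|_k^2 .
\end{equation}

For the cross term, we use the first two components of the equation for $\theta$
together with the equation for $b$:
\begin{align*}
\lambda\frac{d}{dt}(\bar\theta,b^\perp)_{k-1}
={}&-\delta\ttau^2\|b\|_{k-1}^2
+\big(\overline{L_2U}+\delta\ttau\,\bar\theta^\perp,\,b^\perp\big)_{k-1}\\
&+\lambda\big(\bar\theta,(\ell+f_3)^\perp\big)_{k-1}+(\bar f_2,b^\perp)_{k-1}.
\end{align*}
By \eqref{eq:fk}, the second and third terms are at most
$C\|U\|_{k+1}(\|U\|_{k+1}+\|b\|_{k-1})$, and the fourth is at most $C\rho D_k$.
Young's inequality gives
\begin{equation}\label{eq:cross}
\lambda\frac{d}{dt}(\bar\theta,b^\perp)_{k-1}
\leq-\tfrac12\delta\ttau^2\|b\|_{k-1}^2+C_1\|U\|_{k+1}^2+C\rho D_k .
\end{equation}
Choose $\varepsilon$ so small that $\varepsilon C_1\leq c_0/2$ and
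$\frac12E_k^0\leq E_k\leq2E_k^0$ for all $k\leq s$. Add $\varepsilon$ times
\eqref{eq:cross} to \eqref{eq:E0}. Then choose $\rho$ so small that the terms
$C\rho D_k$ are absorbed.
\end{proof}

\subsection{Closing the estimates}\label{sec:close}

We now sum the inequalities \eqref{eq:energy} over $k$, with weights that make
the sum telescope.

\begin{prop}[Decay for data in $H^s$]\label{prop:decay}
Let $s\geq6$. If $\|X(0)\|_s$ is sufficiently small, then the approximate
solution $X$ exists for all $t\geq0$, and
\[
\sup_{t\geq0}\sum_{k=1}^s(1+t)^{s-k}\|X(t)\|_k^2+\int_0^\infty D_s\,dt
\lesssim\|X(0)\|_s^2 .
\]
\end{prop}

\begin{proof}
Since $\|X\|_{k-1}^2\leq D_k$, there is $\sigma>0$ such that
$\sigma E_{k-1}\leq\frac c2D_k$ for $2\leq k\leq s$. Define
\[
\cG(t)=\sum_{k=1}^sw_k(t)E_k(t),\qquad w_k(t)=\frac{(\sigma t)^{s-k}}{(s-k)!}.
\]
Because $w_s=1$ and $E_k\lesssim E_s$, we have
\[
\cG\asymp\sum_{k=1}^s(1+t)^{s-k}\|X\|_k^2 .
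\]
As $s\geq6$, the term $k=3$ gives $\|X\|_3\lesssim(1+t)^{-3/2}\cG^{1/2}$.

The weights satisfy $w_{k-1}'=\sigma w_k$. While $\|X\|_s\leq\rho$, it follows
from \eqref{eq:energy} that
\begin{equation}\label{eq:G}
\cG'=\sum_{k=1}^sw_kE_k'+\sigma\sum_{k=2}^sw_kE_{k-1}
\leq-\frac c2D_s+C_2(1+t)^{-3/2}\cG^{3/2}.
\end{equation}

We may assume $X(0)\neq0$. Suppose that $\cG\leq2\cG(0)$ on an interval $[0,T]$.
If $\cG(0)=E_s(0)$ is small enough, then $\|X\|_s\leq\rho$ on this interval, and
integration of \eqref{eq:G} gives
\[
\cG(T)+\frac c2\int_0^TD_s\,dt\leq\cG(0)+2C_2\big(2\cG(0)\big)^{3/2}
\leq\tfrac32\,\cG(0).
\]
By continuity, $\cG$ never reaches $2\cG(0)$, so this inequality holds on the
whole interval of existence. The solution is thus bounded in $V_N$, and hence
global.
\end{proof}

\subsection{Synthesis}\label{sec:synth}

In Theorem~\ref{thm:main} the initial microinertia has one more derivative than
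the initial velocities. The velocities gain that derivative before time $1$, and
we can then apply Proposition~\ref{prop:decay} again, one order higher.

\begin{thm}[A priori estimates]\label{thm:apriori}
Let $s\geq6$. If $\cI:=\|U(0)\|_s^2+\|b(0)\|_{s+1}^2$ is sufficiently small,
then the approximate solution $X$ is global, and
\begin{multline}\label{eq:apriori}
\sup_{t\geq0}\bigg(\sum_{k=1}^s(1+t)^{s+1-k}\|X\|_k^2+\|b\|_{s+1}^2\bigg)
+\sup_{t\geq1}\|U\|_{s+1}^2\\
+\int_0^\infty\big(\|U\|_{s+1}^2+\|b\|_s^2\big)\,dt\lesssim\cI .
\end{multline}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:decay}, $X$ is global and
\begin{equation}\label{eq:first}
\sup_{t\geq0}\|X\|_s^2+\int_0^\infty\|U\|_{s+1}^2\,dt\lesssim\cI .
\end{equation}
Lemma~\ref{lem:transport} with $k=s+1$ gives
\[
\frac12\frac{d}{dt}\|b\|_{s+1}^2=(\ell+f_3,b)_{s+1}
\lesssim\|U\|_{s+1}^2+\|b\|_{s+1}^2 .
\]
Gronwall's inequality and \eqref{eq:first} then yield
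\begin{equation}\label{eq:second}
\sup_{0\leq t\leq1}\|b\|_{s+1}^2\lesssim\cI .
\end{equation}

By \eqref{eq:first} there is $t_0\in[0,1]$ with $\|U(t_0)\|_{s+1}^2\lesssim\cI$.
Thus $\|X(t_0)\|_{s+1}^2\lesssim\cI$. We apply Proposition~\ref{prop:decay},
with $s+1$ in place of $s$, to the approximate solution $X(t_0+\cdot)$. Since
$1+t\leq2(1+t-t_0)$ for $t\geq t_0$, we obtain
\[
\sup_{t\geq t_0}\sum_{k=1}^{s+1}(1+t)^{s+1-k}\|X\|_k^2
+\int_{t_0}^\infty\|b\|_s^2\,dt\lesssim\cI .
\]
The remaining parts of \eqref{eq:apriori} follow from \eqref{eq:first} and
\eqref{eq:second}.
\end{proof}

%--------------------------------------------------------------------
\section{Global well-posedness and decay}
%--------------------------------------------------------------------

From now on $s=2M\geq6$. We pass to the limit in the Galerkin scheme, estimate
the time derivatives, and prove uniqueness. Theorem~\ref{thm:main} then follows
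by comparing norms.

\begin{prop}[Global existence]\label{prop:exist}
Let $X_0=(u_0,\theta_0,b_0)$, where $u_0$ is divergence-free with mean zero. If
$\cI=\|(u_0,\theta_0)\|_s^2+\|b_0\|_{s+1}^2$ is sufficiently small, then
\eqref{eq:red} has a solution $X\in C([0,\infty);H^s)$ with $X(0)=X_0$ that
satisfies \eqref{eq:apriori}.
\end{prop}

\begin{proof}
Let $X_N$ be the approximate solution with $X_N(0)=P_NX_0$. By
Theorem~\ref{thm:apriori} and Lemma~\ref{lem:f}, $X_N$ is bounded in
$L^\infty H^s$ and $\pdt X_N$ is bounded in $L^\infty H^{s-2}$. By the
Arzel\`a--Ascoli theorem and interpolation, a subsequence converges to some $X$
in $C([0,T];H^{s-1})$ for every $T$. Since $H^{s-1}\subset C^2$, we have
$P_Nf_i(X_N)\to f_i(X)$ in $C([0,T];L^2)$. Hence $X$ solves \eqref{eq:red} with
$X(0)=X_0$. The bound \eqref{eq:apriori} passes to the limit, by weak lower
semicontinuity at each time and Fatou's lemma.

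It remains to prove continuity. We use the Lions--Magenes lemma
\cite[Ch.~III, Lemma~1.2]{Te}: a function in $L^2(0,T;H^{s+1})$ whose time
derivative lies in $L^2(0,T;H^{s-1})$ has a representative in $C([0,T];H^s)$.
The first hypothesis holds by \eqref{eq:apriori}, and the second by
\eqref{eq:red} and Lemma~\ref{lem:f}.
\end{proof}

The next lemma bounds the time derivatives by spatial norms taken at the same
instant.

\begin{lemma}[Time derivatives]\label{lem:time}
Let $X$ be as in Proposition~\ref{prop:exist}, with $\cI$ sufficiently small,
and let $K=\cJ(b)-J_{eq}$. Then $\pdt^j(X,K)\in C([0,\infty);H^{s-2j})$ for
$j\leq M$. At every time we have
\begin{align}
\|K\|_{s+1}&\lesssim\|b\|_{s+1},\label{eq:t0}\\
\|(U,K)\|_{r,M}+\|\pdt K\|_{r,M-1}&\lesssim\|X\|_r\qquad(r\leq s),\label{eq:t1}\\
\|U\|_{s+1,M}+\|\pdt^2K\|_{s-1,M-2}&\lesssim\|U\|_{s+1}+\|b\|_s.\label{eq:t2}
\end{align}
\end{lemma}

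\begin{proof}
By \eqref{eq:apriori}, $\|X\|_s+\|b\|_{s+1}$ is small uniformly in time.

\smallskip\noindent\textbf{Step 1: Estimating $X$.}
We show by induction on $j\leq M$ that $\pdt^jX$ is continuous in $H^{s-2j}$ and
that
\begin{equation}\label{eq:ind}
\|X\|_{r,j}\lesssim\|X\|_r\quad(r\leq s),\qquad
\|U\|_{s+1,j}\lesssim\|U\|_{s+1}+\|b\|_s .
\end{equation}
This holds for $j=0$. Suppose that it holds up to some $j<M$. Then $\|X\|_{s,j}$
is small, so \eqref{eq:red} and Lemma~\ref{lem:f} give
\[
\|\pdt X\|_{r-2,j}\lesssim\|U\|_{r,j}+\|b\|_{r-2,j}\qquad(2\leq r\leq s+1).
\]
By \eqref{eq:shift}, this proves \eqref{eq:ind} for $j+1$. The continuity of
$\pdt^{j+1}X$ follows from \eqref{eq:red} and the last assertion of
Lemma~\ref{lem:algebra}.

\smallskip\noindent\textbf{Step 2: Estimating $K$.}
Since $K=\cJ(b)-\cJ(0)$, Lemma~\ref{lem:algebra} gives the continuity of
$\pdt^jK$, the bound \eqref{eq:t0}, and
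$\|K\|_{r,M}\lesssim\|b\|_{r,M}\lesssim\|X\|_r$ for $r\leq s$.

\smallskip\noindent\textbf{Step 3: Estimating $\pdt K$.}
Let $\Omega_{eq}v=\omega_{eq}\times v$ and $\Theta v=\theta\times v$. Since
$[\Omega_{eq},J_{eq}]=0$, the equation for $J$ reads
\begin{equation}\label{eq:K}
\pdt K=[\Omega_{eq},K]+[\Theta,J_{eq}]+B(U,K),\qquad
B(U,K)=[\Theta,K]-u\cdot\nabla K .
\end{equation}
By Lemma~\ref{lem:algebra}(1), the bilinear map $B$ satisfies
\begin{equation}\label{eq:B}
\|B(U,K)\|_{r,j}\lesssim\|U\|_{r,j}\|K\|_{q+1,j}\qquad\text{if }q\geq\max(r,2).
\end{equation}
Taking $r=q=s-1$, we get $\|\pdt K\|_{s-1,M-1}\lesssim1$. With \eqref{eq:shift}
and \eqref{eq:t0} this gives $\|K\|_{s+1,M}\lesssim1$. We may therefore take
$q=s$ in \eqref{eq:B}, and we find
\[
\|\pdt K\|_{r,M-1}\lesssim\|(U,K)\|_{r,M}\lesssim\|X\|_r\qquad(r\leq s).
\]
This completes the proof of \eqref{eq:t1}.

\smallskip\noindent\textbf{Step 4: Estimating $\pdt^2K$.}
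Differentiating \eqref{eq:K} gives
\[
\pdt^2K=[\Omega_{eq},\pdt K]+[\pdt\Theta,J_{eq}]+B(\pdt U,K)+B(U,\pdt K).
\]
We use \eqref{eq:B} with $r=q=s-1$. Since $\|(U,K)\|_{s,M}\lesssim1$, it yields
\[
\|\pdt^2K\|_{s-1,M-2}\lesssim\|\pdt K\|_{s,M-1}+\|U\|_{s+1,M}.
\]
Now \eqref{eq:t2} follows from \eqref{eq:t1} and \eqref{eq:ind}.
\end{proof}

We prove uniqueness for the original system, so that no smallness is required of
a competing solution.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $(u,p,\omega,J)$ and $(u',p',\omega',J')$ be solutions of \eqref{eq:full} in
$C^2([0,T]\times\T^3)$ with the same initial data. If $J$ is symmetric and
$J\geq\lambda I$, then they coincide.
\end{lemma}

\begin{proof}
Let $(v,\phi,H)=(u-u',\omega-\omega',J-J')$ and $D_t=\pdt+u\cdot\nabla$.
Subtracting the equations gives
\[
D_tv+\nabla(p-p')=L_1(v,\phi)+R_1,\qquad JD_t\phi=L_2(v,\phi)+R_2,\qquad
D_tH=R_3,
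\]
where
\begin{gather*}
R_1=-v\cdot\nabla u',\qquad R_3=-v\cdot\nabla J'+[\Omega,J]-[\Omega',J'],\\
R_2=-J(v\cdot\nabla\omega')-H(\pdt\omega'+u'\cdot\nabla\omega')
 -\omega\times J\omega+\omega'\times J'\omega' .
\end{gather*}
Pointwise, $|R_i|\leq C(|v|+|\phi|+|H|)$ and $|D_tJ|\leq C$, with $C$ depending
on the two solutions. Put
\[
y=\int_{\T^3}|v|^2+J\phi\cdot\phi+|H|^2 .
\]
The fields $u$ and $v$ are divergence-free, and the contribution of $L$ to
$dy/dt$ is nonpositive by \eqref{eq:visc}. Hence $dy/dt\leq Cy$, and so $y=0$.
It follows that $\nabla p=\nabla p'$, and thus $p=p'$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eta$ is small, then $(J_0)_{33}>\lambda$ everywhere. By
Lemma~\ref{lem:chart}(1), $J_0=\cJ(b_0)$ with $b_0=a_0/(\delta+(K_0)_{33})$.
Lemma~\ref{lem:algebra}(2) gives $\|b_0\|_{s+1}\lesssim\|K_0\|_{s+1}$, so that
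$\cI\lesssim\cI_0$.

Let $X$ be the solution given by Proposition~\ref{prop:exist}, and define
$(\omega,J,p)$ by \eqref{eq:back}. This solves \eqref{eq:full} with the required
data. For $j\leq2$, the derivative $\pdt^j(u,\omega,J)$ is continuous in
$H^{6-2j}$ by Lemma~\ref{lem:time}. The same holds for $p$, which is a Fourier
multiplier of order zero applied to $u\otimes u$. By Sobolev embedding the
solution is $C^2$, and by Lemma~\ref{lem:unique} it is unique.

Finally, the definitions of the functionals and Lemma~\ref{lem:time} give
\begin{alignat*}{2}
\El^{1/2}&\lesssim\|(U,K)\|_{2,M}+\|\pdt K\|_{2,M-1}&&\lesssim\|X\|_2,\\
\Eh^{1/2}&\lesssim\|(U,K)\|_{s,M}+\|\pdt K\|_{s,M-1}&&\lesssim\|X\|_s,\\
\Fh^{1/2}&\lesssim\|K\|_{s+1}+\|\pdt K\|_{s,M-1}&&\lesssim\|b\|_{s+1}+\|X\|_s,\\
\Dh^{1/2}&\lesssim\|U\|_{s+1,M}+\|K\|_{s,M}+\|\pdt^2K\|_{s-1,M-2}
 &&\lesssim\|U\|_{s+1}+\|b\|_s .
\end{alignat*}
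In the last line, $\|\pdt^2K\|_{s-1,M-2}$ controls $\|\pdt^ja\|_{2M-2j+3}$ for
all $2\leq j\leq M$. The estimate \eqref{eq:main} now follows from
\eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Combine \eqref{eq:t1} with the term $k=r$ of \eqref{eq:apriori}.
\end{proof}

\begin{remark}\label{rem:index}
In \cite[\S1.2]{RT} the last term of $\Fh$ is printed as
$\|\pdt^2K\|_{2M-1}^2$. By \eqref{eq:t2} and \eqref{eq:apriori}, this quantity
is at most $C\cI_0$ for $t\geq1$, and so is its integral over $(0,\infty)$.
However, $\cI_0$ cannot control it up to $t=0$. To see this, take $u_0=0$,
$K_0=0$ and $\theta_0=\epsilon h^{-2M}\sin(2\pi hx_3)e_1$, with $h$ a large
integer. Then $\cI_0\asymp\epsilon^2$. At $t=0$ the equations give
\[
\pdt^2K_{23}=-\delta\lambda^{-1}\tilde\gamma\,\partial_3^2\theta_1+R,
\]
where $R$ is bounded in $H^{2M}$ uniformly in $h$. Hence
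$\|\pdt^2K(0)\|_{2M-1}\to\infty$ as $h\to\infty$. The index $2M-2$ of
\cite[\S3]{RT} is therefore the correct one.
\end{remark}

\appendix

%--------------------------------------------------------------------
\section{Identities involving the microinertia}
%--------------------------------------------------------------------

This appendix contains the algebra behind the change of variables
\eqref{eq:chart}.

\begin{lemma}[Coordinates for the microinertia]\label{lem:chart}
The matrix $\cJ(b)$ is symmetric with spectrum $\{\lambda,\lambda,\nu\}$, and
both $\cJ(b)$ and $\cJ(b)^{-1}$ are real-analytic in $b\in\R^2$. Moreover:
\begin{enumerate}
\item If $J$ is symmetric with spectrum $\{\lambda,\lambda,\nu\}$ and
$J_{33}>\lambda$, then $J=\cJ(b)$ for $b=(J_{13},J_{23})/(J_{33}-\lambda)$.
\item If $\omega=\ttau e_3+\theta$, then
$\omega\times\cJ(b)\omega=\delta\ttau\,(\ell,0)+O(|\theta|^2+|b|^2)$ near the
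origin.
\item Let $D_t=\pdt+u\cdot\nabla$. If $b$ is $C^1$ and
$D_tb=\omega_3b^\perp-\bar\omega^\perp-(\bar\omega^\perp\cdot b)b$, then
$D_t\cJ(b)=[\Omega,\cJ(b)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The opening assertions are clear from \eqref{eq:chart}. For (1), write
$J=\lambda I+\delta\,n\otimes n$ with $|n|=1$. The third column of $J-\lambda I$
is $\delta n_3n$, and its last entry is nonzero. Dividing by that entry shows
that $m=(b,1)$ is parallel to $n$.

For (2) and (3) we use the identity
\[
\omega\times m=\big(\omega_3b^\perp-\bar\omega^\perp,\ \bar\omega^\perp\cdot b\big).
\]
If $\omega=\ttau e_3+\theta$, the right side is $(\ell,0)+O(|\theta||b|)$. Now
(2) follows from
\[
\omega\times\cJ(b)\omega=\delta\,\frac{m\cdot\omega}{|m|^2}\,\omega\times m,
\qquad \frac{m\cdot\omega}{|m|^2}=\ttau+O(|\theta|+|b|).
\]

The hypothesis of (3) says that $D_tm=\omega\times m-(\omega\times m)_3\,m$.
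Hence $n=m/|m|$ satisfies $D_tn=|m|^{-1}(I-n\otimes n)D_tm=\Omega n$. As
$\Omega$ is antisymmetric,
$D_t(n\otimes n)=\Omega n\otimes n+n\otimes\Omega n=[\Omega,n\otimes n]$.
\end{proof}

%--------------------------------------------------------------------
\section{Analytical results}
%--------------------------------------------------------------------

The following estimates are standard. We include their short proofs.

\begin{lemma}[Product estimates]\label{lem:product}
On $\T^3$ we have:
\begin{enumerate}
\item $\|fg\|_r\lesssim\|f\|_k\|g\|_l$, if $r\leq\min(k,l)$ and $k+l\geq r+2$;
\item $\|\partial^\beta f\,\partial^\gamma g\|_0\lesssim\|f\|_2\|g\|_k+\|f\|_k\|g\|_2$,
if $|\beta|+|\gamma|\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the Fourier coefficients of the product as a convolution, with $\xi$ the
frequency of $f$ and $\zeta$ that of $g$. By symmetry it suffices to treat the
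part where $|\xi|\leq|\zeta|$. Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. On that
part we have, in cases (1) and (2) respectively,
\[
\langle\xi+\zeta\rangle^r\lesssim\langle\zeta\rangle^r
\leq\langle\xi\rangle^{r-l}\langle\zeta\rangle^l
\leq\langle\xi\rangle^{k-2}\langle\zeta\rangle^l
\qquad\text{and}\qquad
|\xi^\beta\zeta^\gamma|\leq\langle\zeta\rangle^k .
\]
Since $\langle\xi\rangle^{-2}$ is square-summable on $\Z^3$, we have
$\sum_\xi\langle\xi\rangle^{q-2}|\hat f(\xi)|\lesssim\|f\|_q$ for every $q$.
Both claims now follow from Young's convolution inequality, with $q=k$ in (1)
and $q=2$ in (2).
\end{proof}

\begin{lemma}[Products and compositions in parabolic norms]\label{lem:algebra}
Let $q\geq2$, $r\leq q$ and $j\geq0$.
\begin{enumerate}
\item We have $\|fg\|_{r,j}\lesssim\|f\|_{q,j}\|g\|_{r,j}$.
\item Let $G$ be real-analytic near the origin, with $G(0)=0$. There are
$\rho_G,C_G>0$ such that $\|G(f)\|_{r,j}\leq C_G\|f\|_{r,j}$ whenever
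$\|f\|_{q,j}\leq\rho_G$.
\end{enumerate}
If the derivatives of $f$ and $g$ that appear in these norms are continuous in
time, with values in the corresponding Sobolev spaces, then the same is true of
$fg$ and $G(f)$.
\end{lemma}

\begin{proof}
For $2i+2l\leq r$, Lemma~\ref{lem:product}(1) gives
\[
\|\pdt^if\,\pdt^lg\|_{r-2i-2l}\lesssim\|\pdt^if\|_{q-2i}\|\pdt^lg\|_{r-2l}.
\]
Together with the Leibniz rule, this proves (1).

By (1), a monomial of degree $d\geq1$ in the components of $f$ has norm at most
$(C\rho_G)^{d-1}\|f\|_{r,j}$. The sum of the absolute values of the Taylor
coefficients of $G$ of degree $d$ grows at most geometrically in $d$. For small
$\rho_G$ we can therefore sum the Taylor series, which proves (2).

The last assertion holds because the product is a bounded bilinear map and the
series converges uniformly in time.
\end{proof}

\end{document}
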